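\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Global identifiability of networks with unknown topology and unknown nonlinear node dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask what the input-output behavior of a network with linear edges and nonlinear nodes determines when the graph, the weights and the activation functions are all unknown. Our main result holds for almost all analytic activations, all digraphs and all weights. Away from critical points of the activations, a network is determined among all analytic networks with no more nodes, up to relabeling and rescaling of its nodes, if and only if three explicit linear-algebraic conditions hold. For instance, one excitation and one measurement reveal the size, the graph, the weights and every activation of a generic strongly connected network with self-loops. The result also covers deep feed-forward networks with offsets. When the activation is known, we show that two networks have the same behavior if and only if they coincide after idle nodes are deleted and synchronous nodes are merged. For networks with at most $n$ nodes, this already holds for almost all polynomial activations of degree at least $60n^4$.
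\end{abstract}

\section{Introduction}

In most networked systems only a few nodes can be actuated or observed, and the rest must be inferred from the way signals travel between them. Identifiability theory asks when this inference has a unique answer. It usually takes a large part of the answer as given, namely the graph or the laws governing the nodes. Here neither is given.

We consider networks $\Sigma=(W,B,C,f)$ with $n$ nodes, $m$ inputs and dynamics
\begin{equation}\label{eq:model}
z^t=Wx^{t-1}+Bu^{t-1},\qquad x_i^t=f_i(z_i^t),\qquad y^t=Cx^t,\qquad t\ge1 .
\end{equation}
The experimenter chooses $u$ and records $y$. The number of nodes, the three matrices and the analytic activations $f_i$ are unknown.

Vanelli and Hendrickx \cite{VH} studied such networks with known graph, known activations and no offsets. They proved generic \emph{local} identifiability of the weights whenever each source component is excited and each sink component is measured. They left four questions open: global identifiability, offsets, unknown graphs (which require a treatment of nongeneric weights), and unknown activations. The first is not a formality, since local identifiability does not generically imply global identifiability in linear networks \cite{Hansson}. As for the last, unknown dynamics can be identified exactly only if every node is excited or measured \cite{BGH,Viz1,Viz2}. This obstruction is already produced by a change of units at a hidden node, and it leaves open whether anything else is lost.

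For artificial neural networks, most global results assume a known activation. They cover shallow networks \cite{Sussmann}, recurrent networks in which every node receives the input \cite{AS}, and deep feed-forward networks with $\tanh$ or related sigmoids \cite{Fefferman,VB1,VB2}. Generic activations in feed-forward networks are studied in \cite{Zhang,SMK,KMMM,CH}. In particular, \cite{CH}, building on \cite{KMMM}, characterizes the identifiable weights of layered networks with a generic polynomial activation and no offsets. For unknown activations, the results we are aware of concern a single nonlinearity \cite{BC}, sums of ridge functions \cite{BP}, tree-shaped models \cite{HM}, and Kolmogorov--Arnold networks with one hidden layer and many inputs \cite{Fronzi}.

Our main finding is that a generic activation need not be known. We characterize the networks that are determined by their behavior up to the names and the units of their nodes. Depth, width and cycles are unrestricted, the weights need not be generic, and the competing network may have any graph and any analytic activations. We also classify equivalent networks completely when the activation is known. For generic activations, this answers the four questions above.

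Several of our tools come from other fields. The genericity condition is a variant of Le Gal's strong transcendence \cite{LeGal}, and synchrony subspaces come from coupled cell networks \cite{GST}. Differential transcendence was applied to superpositions of functions by Hilbert and Ostrowski \cite{Ostrowski}. We use K\"ahler differentials as Ax did \cite{Ax}, and Lemma~\ref{lem:sep} adapts Abel's elimination method from web geometry \cite{PP}.

Section~\ref{sec:prob} sets up the problem and describes the obstructions. The main theorem is stated in Section~\ref{sec:main}, and its proof occupies Section~\ref{sec:proof}. Section~\ref{sec:ext} treats an explicit class of activations and the case of known activations. Sections~\ref{sec:ass} and~\ref{sec:conc} discuss limitations and conclude.

\subsubsection*{Notation}
We write $B_i$ for the $i$-th row of $B$ and $r_i\in\R^{1\times(n+m)}$ for the $i$-th row of $[W\;B]$. Node $j$ \emph{feeds} node $i$ if $w_{ij}\ne0$. For an output $o$ we set $w_{oj}=C_{oj}$ and $B_o=0$, and use the same word. A node is \emph{driven} if $B_i\neq0$ and \emph{measured} if it feeds an output. A \emph{vertex} of the time-unfolded graph is a pair $v=(i,t)$, and we put $z_v=z_i^t$, $x_v=x_i^t$ and $f_v=f_i$. A tilde marks the objects of a second network.

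\section{Problem Formulation}\label{sec:prob}

\subsection{Identifiability}

\begin{assumption}\label{ass:rest}
Each $f_i$ is analytic near $0$ with $f_i(0)=0$. The network starts at rest: $x^t=z^t=0$ for $t\le0$ and $u^t=0$ for $t<0$.
\end{assumption}

All quantities in \eqref{eq:model} are then germs at $u=0$ of analytic functions of finitely many inputs. Two networks are \emph{equivalent} if $y^t=\tilde y^t$ as germs for all $t$. We call $\tilde\Sigma$ a \emph{rescaled copy} of $\Sigma$ if, after a relabeling of its nodes, there are nonzero reals $\kappa_i,\lambda_i$ with
\begin{gather}
\tilde w_{ij}=\kappa_iw_{ij}/\lambda_j,\qquad \tilde B_i=\kappa_iB_i,\qquad \tilde C_{oj}=C_{oj}/\lambda_j,\label{eq:gaugeW}\\
\tilde f_i(\kappa_iz)=\lambda_if_i(z).\label{eq:gaugef}
\end{gather}
In that case $\tilde z_i^t=\kappa_iz_i^t$ and $\tilde x_i^t=\lambda_ix_i^t$, so the two networks are equivalent.

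\begin{definition}
A network with $n$ nodes is \emph{identifiable} if every equivalent network with at most $n$ nodes is a rescaled copy of it.
\end{definition}

The bound on the size is needed because any node can be split in two by writing its activation as a sum.

In \cite{VH}, the input is added to the output of each excited node. Subtracting it and shifting time gives \eqref{eq:model}, where $B$ consists of the columns of $W$ at the excited nodes and $C$ selects the measured nodes. Nodes without in-neighbors then have $x_i=0$ and are dropped. A layered feed-forward network with linear readout is the case where $W$ only links consecutive layers. Two such networks of equal depth are equivalent if and only if they compute the same function near $0$.

\subsection{Offsets and shared activations}

Let $g=(g_\sigma)$ be a finite family of analytic functions on $\R$. We say that $\Sigma$ is \emph{built on} $g$ if each node has a \emph{label} $(\sigma_i,\beta_i)$, with $\beta_i\in\R$, such that
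\[
f_i(z)=g_{\sigma_i}(\beta_i+z)-g_{\sigma_i}(\beta_i).
\]
These are exactly the networks with activations $g_{\sigma_i}$ and arbitrary offsets, started at an equilibrium and written in deviation variables. The offset of node $i$ is $\beta_i-\sum_jw_{ij}g_{\sigma_j}(\beta_j)$. The family may consist of one shared function, of one function per node, or of anything in between.

\subsection{Some fundamental examples}

\begin{example}[Synchrony]
If $f_1=f_2$ and $z_i^t=x_i^{t-1}+u^{t-1}$ for $i=1,2$, then $x_1=x_2$ at all times. The two nodes can be merged, although $r_1$ and $r_2$ are independent.
\end{example}

A \emph{synchrony subspace} of $\R^n$ is defined by equations of the forms $x_i=0$ and $x_i=x_j$, where $i$ and $j$ have the same label. It is \emph{invariant} if it contains $\im B$ and $W$ maps it into itself. Let $\Delta_*$ be the smallest invariant synchrony subspace.

\begin{definition}
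A network built on $g$ is \emph{reduced} if $\Delta_*=\R^n$ and every node has a walk to a measured node.
\end{definition}

The state never leaves $\Delta_*$. We may therefore delete the nodes that vanish on $\Delta_*$ and merge those that agree on it, adding their columns. We may also delete the nodes with no walk to a measured node. Repeating these steps gives an equivalent reduced network, called a \emph{reduction} of $\Sigma$. In a reduced network every node is reachable from a driven node.

\begin{example}[Parallel nodes]\label{ex:par}
Suppose that $r_j=\rho r_k$ with $j\neq k$ and $\rho\ne0$. Replace $f_j(z)$ by $f_j(z)+f_k(z/\rho)$, and subtract column $j$ from column $k$ in $W$ and in $C$. Then $\tilde x_j=x_j+x_k$, while $z$ and $y$ are unchanged.
\end{example}

\begin{example}[Series nodes and linear terms]
The function $f_2(f_1(u))$ does not determine its two factors. The function $f_1(u_1)+f_2(u_2)+f_3(u_1+u_2)$ is unchanged if the identity is added to $f_1$ and $f_2$ and subtracted from $f_3$.
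\end{example}

A node $i$ is a \emph{relay} if $r_i$ has exactly one nonzero entry and this entry belongs to $W$. The other nodes are \emph{heads}. Suppose that every node is reachable from a driven node and that no two rows $r_i$ are proportional. Then each node feeds at most one relay, and no cycle consists of relays. The nodes thus split into \emph{chains}, each made of a head followed by zero or more relays.

We number each chain consecutively, so that a relay $j$ is fed by $j-1$. The \emph{depth} $p_j$ is the number of nodes before $j$ in its chain. Heads and outputs are called \emph{targets}, and $c_j$ denotes the column $(w_{ij})_{i\text{ target}}$. The three examples lead to the following conditions.
\begin{itemize}
\item[(C1)] The network is reduced.
\item[(C2)] No two rows $r_i$ are proportional.
\item[(C3)] For each $\ell\ge0$, the matrices $c_jr_{j-\ell}$, where $j$ ranges over the nodes with $p_j\ge\ell$, are linearly independent.
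\end{itemize}
If the rows $r_i$ are linearly independent, then (C2) holds and (C3) only says that no $c_j$ is zero.

\subsection{Genericity}

\begin{definition}
The family $g$ is \emph{$M$-generic} if, whenever $Kk\le M$ and $(\sigma_1,\xi_1),\dots,(\sigma_K,\xi_K)$ are distinct pairs with $\xi_l\in\R$,
\[
\operatorname{trdeg}_\Q\ \Q\big(\xi_l,\ g_{\sigma_l}^{(j)}(\xi_l):\ 1\le l\le K,\ 0\le j<k\big)\ \ge\ Kk .
\]
It is \emph{generic} if it is $M$-generic for every $M$.
\end{definition}

The next lemma, proved in the Appendix, shows that almost every family is generic.

\begin{lemma}\label{lem:gen}
Let $g_\sigma(z)=h_\sigma(z)+\sum_{k<M}a_{\sigma k}z^k$, where the $h_\sigma$ are fixed analytic functions on $\R$. Then $g$ is $M$-generic for Lebesgue almost every $a$. Consequently, $g_\sigma=h_\sigma+\sum_{k\ge0}a_{\sigma k}z^k$ is almost surely generic whenever the $a_{\sigma k}$ are independent random variables with densities and the series are almost surely entire.
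\end{lemma}

\section{Main Result}\label{sec:main}

\begin{theorem}\label{th:main}
Let $g$ be generic and let $\Sigma$ be any network with $n$ nodes built on $g$.
\begin{itemize}
\item[(a)] Assume (C1), (C2) and $c_j\ne0$ for all $j$. Then every equivalent network has at least $n$ nodes. If it has exactly $n$, then after a relabeling its weights satisfy \eqref{eq:gaugeW}, and there are polynomials $P_{j\ell}$ vanishing at $0$ such that
\begin{equation}\label{eq:poly}
\tilde x_j^t=\lambda_j\Big(x_j^t+\sum_{\ell=0}^{p_j}P_{j\ell}\big(z_{j-\ell}^{t-\ell}\big)\Big).
\end{equation}
\item[(b)] If (C1)--(C3) hold, then $\Sigma$ is identifiable. The converse is true provided that $f_j'(0)\ne0$ at every node that feeds a relay.
\end{itemize}
\end{theorem}

The equivalent networks need not be built on $g$. A single exceptional set of activations serves all sizes, graphs, weights and offsets, so the weights may be chosen after the activation, as they are in training. The proviso in (b) excludes only a discrete set of values of $\beta_j$. It holds automatically when $\beta_j=0$, since $g_\sigma'(0)$ is transcendental.

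\begin{corollary}\label{cor}
For generic $g$, arbitrary labels and almost all weights, the following hold.
\begin{itemize}
\item[(i)] In the model of \cite{VH}, a network with a self-loop at every node is identifiable if and only if each source component contains an excited node and each sink component contains a measured node.
\item[(ii)] Consider a fully connected layered network with $d_0$ inputs, hidden widths $d_1,\dots,d_D$ and $d_{D+1}$ outputs, where $d_0,\dots,d_{D-1}\ge2$. The conclusions of Theorem~\ref{th:main}(a) hold. The network is identifiable if and only if $d_l\le d_{l-1}d_{l+1}$ for $l=1,\dots,D$.
\end{itemize}
\end{corollary}

The proof is in the Appendix. Thus, in the presence of self-loops, the experiments that give local identifiability in \cite{VH} determine the whole network.

The idea behind Theorem~\ref{th:main} is the following. Varying the activation at one vertex $v$ changes the output, to first order, by a multiple of an arbitrary function of $z_v$. An equivalent network can follow this change only if one of its own signals has the same level sets as $z_v$. K\"ahler differentials give a meaning to such variations for a single fixed network.

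\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The proof has four steps.

1) In Section~\ref{ss:free}, we show that the signals of a reduced network satisfy no unexpected algebraic relation. Genericity is used only there.

2) In Section~\ref{ss:level}, we group the signals by their level sets and show that different groups cannot compensate each other.

3) In Section~\ref{ss:rigid}, we recover the nodes, their timing, the weights and the activations, in this order.

4) In Section~\ref{ss:nec}, we prove that the conditions are necessary.

Let $\K$ be the field of quotients of analytic germs at $u=0$, each depending on finitely many of the variables $u_e^t$. It contains the field $\R(u)$ of rational functions. The germs $f_v^{(k)}(z_v)$, $k\ge0$, are the \emph{jets} of the vertex $v$, and $f_v'(z_v)$ is its \emph{slope}.

\subsection{Independence of the signals}\label{ss:free}

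Here $\Sigma$ is built on a generic $g$. Two vertices are \emph{twins} if they have the same label and the same germ $z_v$.

\begin{lemma}\label{lem:ind}
Among the vertices with $t\le T$ and $z_v\ne0$, let $V$ contain one representative of each class of twins. The jets of the vertices in $V$ are algebraically independent over $\R(u)$.
\end{lemma}

\begin{proof}
Suppose that a nonzero real polynomial $P$ vanishes on the inputs and the jets of order less than $k$. Let $E$ be the field generated over $\Q$ by the entries of $W$ and $B$, the numbers $\beta_i$ and $g_{\sigma_i}(\beta_i)$, and the coefficients of $P$. Let $d$ be its transcendence degree.

Choose rational input sequences $u_{(0)},\dots,u_{(d)}$ such that each $P(u_{(l)},\cdot)$ is nonzero and the $K=(d+1)|V|$ pairs $(\sigma_v,\beta_v+z_v(u_{(l)}))$ are distinct. This is possible because the $z_v$ are nonconstant and $V$ contains no twins, so that only proper analytic subsets must be avoided.

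Adjoin to $E$ the values of the jets of order less than $k$ at these inputs. Each input contributes $|V|k$ numbers subject to one relation, so the resulting field has transcendence degree at most $d+(d+1)(|V|k-1)=Kk-1$. By \eqref{eq:model}, it contains the $K$ points $\beta_v+z_v(u_{(l)})$. It also contains the derivatives of order less than $k$ of $g_{\sigma_v}$ at these points. This contradicts $Kk$-genericity.
\end{proof}

\begin{lemma}\label{lem:span}
For $t\ge n$, the linear span $\Delta_t$ of the values of $x^t$ equals $\Delta_*$.
\end{lemma}

\begin{proof}
The values of $z^{t+1}$ span $W\Delta_t+\im B$. By Lemma~\ref{lem:ind}, all linear relations among the $x_i^{t+1}$ come from vanishing $z_i^{t+1}$ and from twins. Hence $\Delta_{t+1}$ is the smallest synchrony subspace containing $W\Delta_t+\im B$. Starting from $\Delta_0=0$, this recursion increases, stays inside $\Delta_*$, and reaches a fixed point within $n$ steps. A fixed point is invariant, so it equals $\Delta_*$.
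\end{proof}

\begin{definition}
A network is \emph{free} if, for some $t_0$, the jets of the vertices with $t\ge t_0$ are algebraically independent over the field generated by $\R(u)$ and the jets with $t<t_0$.
\end{definition}

\begin{proposition}\label{pr:free}
A reduced network built on a generic family is free.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:span}, a vertex with $t\ge n$ has $z_v\neq0$ and has no twin at the same time. By Lemma~\ref{lem:ind}, it remains to exclude $z_i^t=z_k^s\ne0$ with $s<t$. Take such an equality with $t$ minimal. Its two sides are linear forms in $(x^{t-1},u^{t-1})$ and in $(x^{s-1},u^{s-1})$. By minimality, no vertex at time $t-1$ with $z_v\ne0$ has a twin at time $s-1$. Lemma~\ref{lem:ind} then forces both sides to vanish, a contradiction.
\end{proof}

\subsection{Level sets}\label{ss:level}

For $\varphi\in\K$, let $d\varphi$ be its differential with respect to the inputs. For nonconstant $z\in\K$, set
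\[
I(z)=\{\varphi\in\K:\ d\varphi\wedge dz=0\}.
\]
This is a field. Each $\varphi\in I(z)$ satisfies $d\varphi=\varphi_z\,dz$ for some $\varphi_z\in\K$, and $\varphi_z\in I(z)$ because $d^2=0$.

Nonconstant $z$ and $z'$ are \emph{parallel}, written $z\parallel z'$, if $dz\wedge dz'=0$. In that case $I(z)=I(z')$, and otherwise $I(z)\cap I(z')=\R$. A \emph{class} is an equivalence class for $\parallel$. A \emph{signal} is a nonzero $z_v$, and a vertex belongs to the class of its signal.

\begin{lemma}\label{lem:shift}
For any two networks with the same inputs, there is $L$ such that the times of parallel signals, taken from either network, differ by less than $L$. For all large times, being a signal and being parallel are invariant under a common time shift.
\end{lemma}

\begin{proof}
By Assumption~\ref{ass:rest},
\begin{equation}\label{eq:shift}
z^{t+1}(0,u^0,u^1,\dots)=z^t(u^0,u^1,\dots).
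\end{equation}
Hence nonvanishing, dependence on an input and non-parallelism all persist under forward shifts. If $z_i^t$ is first nonzero at time $t_i$, then for $t\geq t_i$ it depends on some $u^s$ with $s\ge t-t_i$, and on none with $s\ge t$. Parallel signals depend on the same variables, so we can take $L=\max t_i$. Only finitely many pairs of nodes and time differences remain, and for each of them the relation is eventually constant.
\end{proof}

We call a time, a vertex or a class \emph{late} if it lies beyond a threshold that depends on the networks considered. Each argument below looks back a bounded number of steps, so the threshold is raised only finitely often. In a free network every node is reachable from a driven node, so chains are defined under (C2).

\begin{lemma}\label{lem:class}
Let $\Sigma$ be free and satisfy (C2). Its signals in a late class are $z_h^t,z_{h+1}^{t+1},\dots,z_{h+\nu-1}^{t+\nu-1}$, where $h,\dots,h+\nu-1$ is a chain. We call $z_h^t$ the \emph{head signal} of the class.
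\end{lemma}

\begin{proof}
The listed signals are clearly parallel. For the converse, write $dz_i^t=\sum_{a=1}^{n+m}r_{ia}D_a\omega_a$. Here $(D_a,\omega_a)$ is $(f_a'(z_a^{t-1}),dz_a^{t-1})$ if $a$ is a node and $(1,du_a^{t-1})$ if $a$ is an input. The forms $dz_k^s$ with $s<t$ do not involve $du^{t-1}$. By freeness, the slopes $D_a$ are algebraically independent over the coefficients of these forms.

Suppose that $z_i^t\parallel z_k^t$ with $i\ne k$, and let $\mu_{ab}$ be the $2\times2$ minors of the rows $r_i,r_k$. Then $\sum_{a<b}\mu_{ab}D_aD_b\,\omega_a\wedge\omega_b=0$, and by the previous remarks every term vanishes. By (C2), each $a$ with $r_{ia}\ne0$ has some $b$ with $\mu_{ab}\neq0$. So $a$ and $b$ are nodes with $z_a^{t-1}\parallel z_b^{t-1}$. Consider the set of nodes whose late signals are parallel to another signal at the same time. We have shown that it contains no driven node and that it contains every node feeding one of its elements. By reachability it is empty.

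Suppose now that $z_i^t\parallel z_k^s$ with $s<t$. In the same way, $\omega_a\wedge dz_k^s=0$ whenever $r_{ia}\ne0$. Such an $a$ is a node, and it is unique by the first case. So $i$ is a relay and $z_{i-1}^{t-1}\parallel z_k^s$. Induction on $t-s<L$ concludes the proof.
\end{proof}

Let $\delta:\K\to\Omega$ be the universal derivation of $\K$ over $\R(u)$, so that $\Omega$ is the $\K$-vector space of K\"ahler differentials. Spans in $\Omega$ are taken over $\K$. We use two standard facts.
\begin{itemize}
\item Elements of $\K$ are algebraically independent over a subfield $E\supseteq\R(u)$ if and only if their images under $\delta$ are linearly independent modulo the span of $\delta E$ \cite[Ch.~16]{Eisenbud}.
\item The partial derivatives $\partial$ with respect to the inputs extend to commuting additive maps of $\Omega$, by $\partial(\varphi\,\delta\psi)=(\partial\varphi)\delta\psi+\varphi\,\delta(\partial\psi)$ \cite{Ax}.
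\end{itemize}
A \emph{vector field} is a finite $\K$-linear combination of these partial derivatives, and it acts on $\Omega$ by the same combination. A vector field $Y$ is \emph{tangent} to $z$ if $Yz=0$. The field $I(z)$ consists of the elements killed by all tangent vector fields.

For $\varphi\in I(z)$, define
\[
\theta(\varphi,z)=\delta\varphi-\varphi_z\,\delta z,
\]
and let $\Theta(z)$ be the span of these elements. It depends only on the class of $z$, since $\theta(\varphi,z')=\theta(\varphi,z)-\varphi_{z'}\theta(z',z)$ for $z'\parallel z$. A direct computation gives, for every vector field $X$,
\begin{equation}\label{eq:Xtheta}
X\theta(\varphi,z)=(Xz)\,\theta(\varphi_z,z).
\end{equation}
An element of $\Omega$ is \emph{finite} if its iterated derivatives span a finite-dimensional space. Finite elements form a subspace that is stable under vector fields, and $\equiv$ denotes equality modulo this subspace. The following key lemma is proved in the Appendix.

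\begin{lemma}\label{lem:sep}
Let $z_1,\dots,z_k$ be pairwise non-parallel and let $\omega_l\in\Theta(z_l)$. If $\omega_1+\dots+\omega_k\equiv0$, then $\omega_l\equiv0$ for every $l$.
\end{lemma}

Such a sum therefore has a well-defined \emph{component} in each class, modulo finite elements.

For a vertex $v$, put $\theta_v^{(k)}=\theta(f_v^{(k)}(z_v),z_v)$ and $\theta_v=\theta_v^{(0)}$, with the value $0$ if $z_v=0$. We also write $\theta_i^t$ for $\theta_{(i,t)}$. From $\delta x_v=\theta_v+f_v'(z_v)\delta z_v$ and $\delta u=0$, we obtain
\begin{equation}\label{eq:expand}
\delta z_i^t=\sum_jw_{ij}\theta_j^{t-1}+(\text{a combination of the }\theta_v\text{ at times}\le t-2).
\end{equation}
More precisely, each scalar output $y$ satisfies $\delta y=\sum_vG_v(y)\theta_v$. The coefficient $G_v(y)$ is a sum over the paths from $v$ to $y$ in the unfolded graph. Each path contributes the product of its weights and of the slopes at its vertices after $v$.

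\begin{lemma}\label{lem:theta}
(i) A network is free if and only if, for some $t_0$, the $\theta_v^{(k)}$ with $t\ge t_0$ are linearly independent modulo the span of those with $t<t_0$.

For a free network and a late signal $z$, the following hold.

(ii) The $\theta_v^{(k)}$ with $z_v\parallel z$ are linearly independent modulo finite elements.

(iii) If $\sum_{z_v\parallel z}G_v\theta_v\equiv\theta(\varphi,z)$, then every $G_v$ lies in $I(z)$.

(iv) The slopes at late vertices outside the class of $z$ are algebraically independent over $I(z)$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:expand}, $\delta f_v^{(k)}(z_v)$ equals $\theta_v^{(k)}$ plus a combination of $\theta_w$ at earlier times. Apply the first fact above.

(ii) In a nontrivial combination $\omega$, take a term $\theta_v^{(k)}$ with $k$ maximal, and let $Xz\neq0$. By \eqref{eq:Xtheta} and (i), $X^l\omega$ has maximal order exactly $k+l$. The $X^l\omega$ are thus independent.

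(iii) A tangent $Y$ gives $\sum(YG_v)\theta_v\equiv0$, so $YG_v=0$ by (ii).

(iv) The span of $\delta I(z)$ is contained in $\Theta(z)+\K\delta z$. Suppose that $\sum\gamma_v\,\delta f_v'(z_v)$ lies in it. In the component in the class of $z_v$, the coefficient of $\theta_v^{(1)}$ gives $\gamma_v=0$.
\end{proof}

\subsection{Recovering the network}\label{ss:rigid}

Together with Proposition~\ref{pr:free}, the next result proves (a) and the first half of (b).

\begin{proposition}\label{pr:rigid}
Let $\Sigma$ be free and satisfy (C2). Assume that every node has a walk to a measured node and that no $c_j$ is zero. Then the conclusions of Theorem~\ref{th:main}(a) hold. If (C3) also holds, then $\Sigma$ is identifiable.
\end{proposition}

We fix an equivalent network $\tilde\Sigma$ and prove the proposition in three stages.

\subsubsection{Nodes}
Let $v_0,\dots,v_{\nu-1}$ be the vertices of $\Sigma$ in a late class, in order of time, and let $z=z_h^t$ be the head signal. Let $\tilde S$ be the span of the $\tilde\theta_w$ with $\tilde z_w\parallel z$, modulo finite elements. We claim that $\tilde S$ contains every $\theta_{v_k}$.

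Set $U=\{G\in\K^\nu:\sum_kG_k\theta_{v_k}\in\tilde S\}$. Taking components in $\delta y=\delta\tilde y$ shows that $(G_{v_k}(y))_k\in U$ for every output $y$ at every time. By \eqref{eq:Xtheta}, $U$ is stable under tangent vector fields acting entrywise. Such a field maps a vector of the reduced echelon basis of $U$ to an element of $U$ with zero pivot entries, hence to zero. This basis therefore has entries in $I(z)$. If $U\ne\K^\nu$, there is thus a nonzero $\gamma\in I(z)^\nu$ with $\sum_k\gamma_kG_{v_k}(y)=0$ for all $y$.

Let $H_k(y)$ be the part of $G_{v_k}(y)$ that comes from paths whose first step goes to a target. Then $G_{v_{\nu-1}}=H_{\nu-1}$, and $G_{v_k}-H_k$ is $G_{v_{k+1}}$ times a fixed element of $I(z)$. Hence $\sum_k\gamma'_kH_k(y)=0$ for all $y$, for some nonzero $\gamma'\in I(z)^\nu$.

The paths counted by $H_k$ never return to the class, because a relay is fed only by its predecessor. So, for $y$ at time $T$, $H_k(y)$ is a homogeneous polynomial of degree $T-t-k$ in slopes outside the class, with a distinct monomial for each path. Lemma~\ref{lem:theta}(iv) gives $\gamma_k'H_k(y)=0$ for each $k$. But node $h+k$ feeds a target, and every head has a walk to a measured node, so $H_k(y)\ne0$ for some $y$. Thus $\gamma'=0$, a contradiction. The claim follows.

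By Lemma~\ref{lem:theta}(ii), $\tilde\Sigma$ has at least $\nu$ vertices in the class. By Lemma~\ref{lem:shift}, they are the $(k,t+\ell)$ with $(k,\ell)$ in a set $A_h$ that does not depend on $t$. A node $k$ occurs at most once in all the sets $A_h$ together, since otherwise its late signals would lie in two distinct classes. Summing over the chains gives $\tilde n\ge n$.

From now on $\tilde n=n$. All these inequalities are then equalities. Every late vertex of $\tilde\Sigma$ lies in a late class of $\Sigma$, and each such class contains equally many vertices of the two networks. Since $\dim\tilde S\ge\nu$, the $\tilde\theta_w$ in a late class are linearly independent modulo finite elements.

\subsubsection{Timing}
We first establish the following property.
\begin{itemize}
\item[(P)] If a vertex of $\tilde\Sigma$ in a late class is not among the earliest vertices of $\tilde\Sigma$ in that class, then it is not driven and it is fed only from within the class.
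\end{itemize}
Let $\tilde z_i^{s'}$ be parallel to a signal $\tilde z$ at an earlier time. It does not depend on $u^{s'-1}$, so $\tilde B_i=0$. If $k$ feeds $i$, then $\tilde\theta_k^{s'-1}$ occurs in $\delta\tilde z_i^{s'}$ and not in $\delta\tilde z$. These two elements are proportional modulo $\Theta(\tilde z)$, so $\tilde z_k^{s'-1}\parallel\tilde z$. This proves (P). In particular, the vertices of $\tilde\Sigma$ in a late class occupy consecutive times.

Let $i$ be a target and let $t$ be late. If $i$ is a head, let $\zeta=z_i^t$ and let $\tilde\zeta$ be an earliest signal of $\tilde\Sigma$ in its class, at time $s$. If $i$ is an output, let $\zeta=\tilde\zeta=y_i^{t-1}$ and $s=t$. In both cases we can write
\[
\zeta=\sum_jw_{ij}x_j^{t-1}+B_iu^{t-1},\qquad
\tilde\zeta=\sum_k\eta_k\tilde x_k^{s-1}+\tilde bu^{s-1}.
\]
The \emph{advance} $\alpha_i=t-s$ does not depend on $t$. For a head, put $\kappa=\tilde\zeta_\zeta\ne0$, so that $\delta\tilde\zeta-\kappa\,\delta\zeta\in\Theta(\zeta)$. For an output, put $\kappa=1$, so that this difference is zero.

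Let $\eta_k\ne0$, and let $\zeta_k$ be the head signal of $\Sigma$ in the class of $\tilde z_k^{s-1}$. If $i$ is a head, this is not the class of $\zeta$, by the choice of $\tilde\zeta$. Since $\delta\tilde\zeta$ has a nonzero component there, so does $\delta\zeta$. Hence
\begin{equation}\label{eq:early}
\zeta_k\text{ occurs at a time at most }t-1 .
\end{equation}
Thus $\delta\tilde x_k^{s-1}$ equals $\theta(\tilde x_k^{s-1},\zeta_k)$ plus a combination of the $\theta_v$ at times at most $t-2$.

Now let $j$ feed $i$ in $\Sigma$, and let $z$ be the head signal of the class of $z_j^{t-1}$. If $i$ is a head, this class differs from that of $\zeta$ by Lemma~\ref{lem:class}. Comparing the components of $\delta\tilde\zeta$ and $\kappa\,\delta\zeta$ in it gives
\begin{equation}\label{eq:level}
\theta\Big(\sum_{k:\ \tilde z_k^{s-1}\parallel z}\eta_k\tilde x_k^{s-1},\ z\Big)\equiv\kappa\,w_{ij}\,\theta_j^{t-1}+\sum_{\ell=1}^{p_j}G_\ell\,\theta_{j-\ell}^{t-1-\ell}
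\end{equation}
for some $G_\ell\in\K$. The right side is not finite, so $\tilde\Sigma$ has a vertex in this class at time $s-1$.

For a head, Lemma~\ref{lem:theta}(iii) also gives $\kappa\in I(z)\cap I(\zeta)=\R$. If no node feeds the head $i$, then $\delta\zeta=0$, so all $\eta_k$ vanish and $\zeta,\tilde\zeta$ are parallel linear forms. In every case, $\tilde\zeta=\kappa\zeta$ with a nonzero real $\kappa$.

We now show that all advances vanish. Let $\alpha$ be the largest advance, and let $h$ be a head with $\alpha_h=\alpha$ whose chain has length $\nu$. The $\nu$ vertices of $\tilde\Sigma$ in the class of $z_h^t$ occupy consecutive times starting at $t-\alpha$. Whenever node $h+p$ feeds a target $i$, equation \eqref{eq:level} provides one of them at time
\[
t+p-\alpha_i\ \ge\ t+p-\alpha .
\]
Every node feeds some target. Taking $p=\nu-1$ shows that there is exactly one vertex at each of the times $t-\alpha,\dots,t-\alpha+\nu-1$.

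The sum on the left of \eqref{eq:level} therefore has a single term. By Lemma~\ref{lem:theta}(ii), different values of $p$ give different vertices. Descending induction on $p$ shows that the vertex given by $p$ is the one at time $t+p-\alpha$. Hence every target fed by the chain of $h$ has advance $\alpha$.

Following a walk from $h$ to a measured node, we reach an output with advance $\alpha$. So the largest advance is always attained at an output, and $\alpha=0$. A driven head has advance $0$: indeed $\tilde\zeta$ depends on $u^{t-1}$, and by \eqref{eq:early} the terms $\eta_k\tilde x_k^{s-1}$ do not, so $s=t$. Every head is reachable from a driven one, so the previous paragraph shows that all advances are $0$.

Each late class thus contains exactly one vertex of $\tilde\Sigma$ at the time of each vertex of $\Sigma$. After a relabeling, $\tilde z_j^t\parallel z_j^t$ for all $j$ and all late $t$. For each head, $\tilde z_h^t=\kappa_hz_h^t$. By \eqref{eq:shift}, this holds for all $t$ with the same $\kappa_h$. By (P), each relay $j$ of $\Sigma$ is also a relay of $\tilde\Sigma$, fed by $j-1$.

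\subsubsection{Weights and activations}
Fix a late $t$. Let $\mathcal P_j$ be the space of sums $\sum_{\ell=0}^{p_j}P_\ell(z_{j-\ell}^{t-\ell})$, where the $P_\ell$ are real polynomials vanishing at $0$. By freeness, $x_j^t\notin\mathcal P_j$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:rel}
If $e_j\in I(z_j^t)$ and $\sum_je_j$ is constant, then $e_j\in\R+\mathcal P_j$ for all $j$.
\end{lemma}

For each target $i$, with $\kappa_i=1$ for outputs, we have shown that
\[
\sum_j\big(\tilde w_{ij}\tilde x_j^t-\kappa_iw_{ij}x_j^t\big)+(\tilde B_i-\kappa_iB_i)u^t=0 .
\]
Hence $\tilde B_i=\kappa_iB_i$. Each term of the sum vanishes at $u=0$, so Lemma~\ref{lem:rel} gives $\tilde w_{ij}\tilde x_j^t-\kappa_iw_{ij}x_j^t\in\mathcal P_j$.

Choose a target with $w_{ij}\neq0$. Then $\tilde w_{ij}\ne0$, and $\tilde x_j^t=\lambda_j(x_j^t+e_j)$ for some $\lambda_j\ne0$ and $e_j\in\mathcal P_j$. Substituting this for an arbitrary target gives $\tilde w_{ij}\lambda_j=\kappa_iw_{ij}$. For a relay, set $\kappa_j=\tilde w_{j,j-1}\lambda_{j-1}/w_{j,j-1}$. This proves \eqref{eq:gaugeW}, and it proves \eqref{eq:poly} at time $t$. Both sides of \eqref{eq:poly} are fixed analytic functions of the head signal of the chain, so it holds at all times.

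The equations at the targets now read $\sum_jc_je_j=0$. The terms with a given $\ell$ are polynomials in $(x^{t-\ell-1},u^{t-\ell-1})$ without constant term, and these blocks of variables are algebraically independent. Let $\gamma_j$ be the coefficient of degree $d\ge1$ in $P_{j\ell}$. Then, for each $\ell$ and $d$,
\[
\sum_{j:\ p_j\ge\ell}\gamma_j\,c_j\,(r_{j-\ell}\,\xi)^d=0\qquad\text{for all }\xi\in\R^{n+m}.
\]
Differentiating at a point $\xi$ where no $r_i\xi$ vanishes gives $\sum_j\gamma_j(r_{j-\ell}\xi)^{d-1}c_jr_{j-\ell}=0$. Under (C3), all $\gamma_j$ are zero. Then $\tilde x_j^t=\lambda_jx_j^t$ and $\tilde z_j^t=\kappa_jz_j^t$ for every node, which gives \eqref{eq:gaugef}. Proposition~\ref{pr:rigid} is proved. \qed

\subsection{Necessity of the conditions}\label{ss:nec}

If (C1) fails, a reduction is an equivalent network with fewer nodes. So assume (C1), which makes $\Sigma$ free. In a rescaled copy, each $\tilde x_j^t$ is a multiple of a single $x_k^t$. If (C2) fails, the network of Example~\ref{ex:par} violates this property at late times.

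Assume finally that (C2) holds and that $\sum_j\gamma_jc_jr_{j-\ell}=0$ with $\gamma\neq0$, where $\gamma_j=0$ if $p_j<\ell$. Along the chain with head $h$, write $x_j^t=\varphi_j(z_h^{t-p_j})$ and $z_j^t=\psi_j(z_h^{t-p_j})$. Put $\tilde\varphi_j=\varphi_j+\varepsilon\gamma_j\psi_{j-\ell}$. If $j$ feeds a relay, the proviso gives $\varphi_j'(0)\ne0$, so $\tilde\varphi_j$ is locally invertible for small $\varepsilon\ne0$. Keep $W$, $B$ and $C$, and set
\[
\tilde f_h=\tilde\varphi_h\ \text{ for heads},\qquad
\tilde f_j=\tilde\varphi_j\circ(w_{j,j-1}\tilde\varphi_{j-1})^{-1}\ \text{ for relays}.
\]
The relation says that the extra terms cancel at every target. By induction on $t$, $\tilde x_j^t=x_j^t+\varepsilon\gamma_jz_{j-\ell}^{t-\ell}$ and $\tilde y=y$. If $\gamma_j\ne0$, freeness shows that a late $\tilde x_j^t$ is not a multiple of any $x_k^t$. So $\Sigma$ is not identifiable, and Theorem~\ref{th:main} is proved. \qed

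\section{Explicit and Known Nonlinearities}\label{sec:ext}

Genericity can be replaced by a classical condition on each activation separately. A function $f$ is \emph{differentially transcendental} if $f,f',f'',\dots$ are algebraically independent over $\R$. The entire function $1/\Gamma$ is an example, by H\"older's theorem \cite{Holder}. Let $T_i(q)$ be the rows of the linearized transfer matrix $(I-qWA)^{-1}B$, where $A=\operatorname{diag}(f_i'(0))$.

\begin{theorem}\label{th:dt}
Let every $f_i$ be differentially transcendental, and let every node have a walk to a measured node. Assume that $T_i(q)$ and $q^\ell T_k(q)$ are linearly independent over $\R$ whenever $\ell\ge0$ and $(k,\ell)\neq(i,0)$. Then the conclusions of Theorem~\ref{th:main}(a) hold. The network is identifiable if and only if the matrices $c_jr_j$ are linearly independent.
\end{theorem}

\begin{proof}
The assumption on the $T_i$ implies (C2) and excludes relays, so no $c_j$ is zero. At $u=0$ we have $dz^t=\sum_{\ell<t}(WA)^\ell B\,du^{t-1-\ell}$. With Lemma~\ref{lem:shift}, this shows that each late $z_v$ is nonzero and is parallel to no other signal of $\Sigma$.

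The jets of a late vertex $v$ are algebraically independent over $\R$ and involve finitely many inputs. They therefore have infinite transcendence degree over $\R(u)$, and the $\theta_v^{(k)}$ span an infinite-dimensional space. Suppose that a nontrivial combination $\omega$ of them, of maximal order $k$, were finite. By \eqref{eq:Xtheta}, this space would be contained in the span of $\theta_v^{(0)},\dots,\theta_v^{(k-1)}$ and the derivatives of $\omega$, which is impossible.

Lemmas~\ref{lem:sep} and~\ref{lem:theta}(i) now show that $\Sigma$ is free. Proposition~\ref{pr:rigid} and the last part of Section~\ref{ss:nec} give the result.
\end{proof}

When $g$ is known, conditions (C2) and (C3) are not needed and the rescalings disappear.

\begin{theorem}\label{th:known}
Let $g$ be $60n^4$-generic. Two networks built on $g$, each with at most $n$ nodes, are equivalent if and only if their reductions have the same weights and labels up to a permutation of the nodes.
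\end{theorem}

\begin{proof}
Only one direction needs proof, and we may assume that both networks are reduced. Place them side by side with common inputs. This gives a network with $N\le2n$ nodes, whose smallest invariant synchrony subspace we denote by $\Delta$.

We first check that Lemma~\ref{lem:span} holds for this network at time $N$. We may keep at most $N$ columns of its input matrix without changing the image. The proof then uses Lemma~\ref{lem:ind} only with $T\le N$, $k=1$ and a linear form $P$ with at most $N$ coefficients. Thus $|V|\le N^2$, $d\le2N^2+3N$ and $(d+1)|V|\le60n^4$. Hence the values of $(x^N,\tilde x^N)$ span $\Delta$, and $Cx=\tilde C\tilde x$ on $\Delta$.

The projection of $\Delta$ on either factor is an invariant synchrony subspace, so it is the whole space. Therefore $\Delta$ is defined by equations $x_i=\tilde x_{\pi(i)}$, where $\pi$ is a partial matching that preserves labels. Since $Cx=\tilde C\tilde x$ on $\Delta$, all measured nodes are matched, and matched nodes have equal columns in $C$ and $\tilde C$.

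If $i$ is matched, invariance gives $(Wx+Bu)_i=(\tilde W\tilde x+\tilde Bu)_{\pi(i)}$ on $\Delta\times\R^m$. So $B_i=\tilde B_{\pi(i)}$, and all nodes feeding $i$ or $\pi(i)$ are matched, with equal weights. Every node has a walk to a measured node, so $\pi$ is the required permutation.
\end{proof}

By Lemma~\ref{lem:gen}, Theorem~\ref{th:known} applies to almost all polynomials of any fixed degree at least $60n^4$. Under the source and sink condition of \cite{VH}, almost all weights give a reduced network (see the proof of Corollary~\ref{cor}). Every such graph therefore admits a polynomial activation for which it is generically locally identifiable, as conjectured in \cite[Sec.~VI]{VH}. For layered networks without offsets, identifiability is already known with a better degree bound \cite{CH}. The counting in Lemma~\ref{lem:ind} is close in spirit to the incidence argument of \cite{KMMM}.

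\section{Discussion on the Assumptions}\label{sec:ass}

Some condition on the activations is unavoidable, since a linear network is determined only up to a change of state coordinates. Our conditions exclude $\tanh$, GELU and Swish, which satisfy algebraic differential equations. Lemma~\ref{lem:gen} covers almost every entire perturbation of them, but we make no claim about these functions themselves.

Our notion of genericity differs from that of \cite{VH}, which constrains finitely many Maclaurin coefficients and leaves the others arbitrary. Theorem~\ref{th:known} cannot hold in that sense. Any finite list of coefficients is shared by a trigonometric polynomial, for which $\beta_i$ and $\beta_i+2\pi$ are indistinguishable. In Lemma~\ref{lem:gen}, the null set is allowed to depend on the remaining coefficients.

Offsets are treated by starting the network at an equilibrium, which need not be known. This is no restriction for feed-forward networks, but other initial states of recurrent networks are not covered. Finally, our results concern exact data. They give no stability estimate, and Theorem~\ref{th:main} does not bound the length of the experiments.

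\section{Conclusions}\label{sec:conc}

For almost all analytic activations, we characterized the networks whose behavior determines their size, graph, weights and activations up to the names and units of the nodes. The obstructions can be read from the weights and labels, and hidden nodes are not among them. When the activation is known, the only obstructions are idle and synchronous nodes. It remains open to extend Theorem~\ref{th:main} to activations that satisfy differential equations, and to turn it into a stable identification method.

\begin{thebibliography}{99}
\bibitem{VH} M. Vanelli and J. M. Hendrickx, ``Local identifiability of networks with nonlinear node dynamics,'' arXiv:2412.08472.
\bibitem{Hansson} A. Hansson, ``Generic local identifiability does not imply generic global identifiability in linear dynamic networks,'' arXiv:2610.18228.
\bibitem{BGH} A. S. Bazanella, M. Gevers, and J. M. Hendrickx, ``Network identification with partial excitation and measurement,'' in \emph{Proc. IEEE CDC}, 2019.
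\bibitem{Viz1} R. Vizuete and J. M. Hendrickx, ``Nonlinear network identifiability with full excitations,'' arXiv:2405.07636.
\bibitem{Viz2} R. Vizuete and J. M. Hendrickx, ``Nonlinear identifiability of directed acyclic graphs with partial excitation and measurement,'' arXiv:2409.03559.
\bibitem{Sussmann} H. J. Sussmann, ``Uniqueness of the weights for minimal feedforward nets with a given input-output map,'' \emph{Neural Networks}, vol. 5, 1992.
\bibitem{AS} F. Albertini and E. D. Sontag, ``For neural networks, function determines form,'' \emph{Neural Networks}, vol. 6, 1993.
\bibitem{Fefferman} C. Fefferman, ``Reconstructing a neural net from its output,'' \emph{Rev. Mat. Iberoamericana}, vol. 10, 1994.
\bibitem{VB1} V. Vla\v{c}i\'c and H. B\"olcskei, ``Affine symmetries and neural network identifiability,'' \emph{Adv. Math.}, vol. 376, 2021.
\bibitem{VB2} V. Vla\v{c}i\'c and H. B\"olcskei, ``Neural network identifiability for a family of sigmoidal nonlinearities,'' \emph{Constr. Approx.}, vol. 55, 2022.
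\bibitem{Zhang} L. Zhang, ``Linear independence of generalized neurons and related functions,'' arXiv:2410.03693.
\bibitem{SMK} V. Shahverdi, G. L. Marchetti, and K. Kohn, ``Learning on a razor's edge: Identifiability and singularity of polynomial neural networks,'' arXiv:2505.11846.
\bibitem{KMMM} K. Kohn, G. L. Marchetti, A. Massarenti, and M. Mella, ``Linear independence of polynomial compositions and identifiability of deep neural networks,'' arXiv:2608.27113.
\bibitem{CH} X. Chang and Y. Hendi, ``Linear independence of polynomial compositions with bounded input degree,'' arXiv:2610.20825.
\bibitem{BC} S. Boyd and L. O. Chua, ``Uniqueness of a basic nonlinear structure,'' \emph{IEEE Trans. Circuits Syst.}, vol. 30, 1983.
\bibitem{BP} M. D. Buhmann and A. Pinkus, ``Identifying linear combinations of ridge functions,'' \emph{Adv. Appl. Math.}, vol. 22, 1999.
\bibitem{HM} J. L. Horowitz and E. Mammen, ``Rate-optimal estimation for a general class of nonparametric regression models with unknown link functions,'' \emph{Ann. Statist.}, vol. 35, 2007.
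\bibitem{Fronzi} M. Fronzi, ``Global identifiability of shallow Kolmogorov--Arnold networks,'' arXiv:2612.09318.
\bibitem{LeGal} O. Le Gal, ``A generic condition implying o-minimality for restricted $C^\infty$-functions,'' \emph{Ann. Fac. Sci. Toulouse Math.}, vol. 19, 2010.
\bibitem{GST} M. Golubitsky, I. Stewart, and A. T\"or\"ok, ``Patterns of synchrony in coupled cell networks with multiple arrows,'' \emph{SIAM J. Appl. Dyn. Syst.}, vol. 4, 2005.
\bibitem{Ostrowski} A. Ostrowski, ``\"Uber Dirichletsche Reihen und algebraische Differentialgleichungen,'' \emph{Math. Z.}, vol. 8, 1920.
\bibitem{Ax} J. Ax, ``On Schanuel's conjectures,'' \emph{Ann. of Math.}, vol. 93, 1971.
\bibitem{PP} J. V. Pereira and L. Pirio, \emph{An Invitation to Web Geometry}. Springer, 2015.
\bibitem{Eisenbud} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}. Springer, 1995.
\bibitem{Holder} O. H\"older, ``Ueber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen,'' \emph{Math. Ann.}, vol. 28, 1887.
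\end{thebibliography}

\appendix

\subsubsection*{Proof of Lemma \ref{lem:gen}}
Fix $K$, $k$ and the indices $\sigma_l$, and let $K_\sigma$ be the number of $l$ with $\sigma_l=\sigma$. Freeze the coefficients $a_{\sigma j}$ with $j\ge K_\sigma k$. By Hermite interpolation, the remaining $Kk$ coefficients are an analytic function of the data $(\xi_l,g_{\sigma_l}^{(j)}(\xi_l))$, on the open set where the pairs $(\sigma_l,\xi_l)$ are distinct.

Data of transcendence degree less than $Kk$ lie in one of countably many algebraic sets defined over $\Q$ of dimension less than $Kk$. The image of each of these sets is null in $\R^{Kk}$. The set of bad coefficients is $\sigma$-compact, so Fubini's theorem gives the first claim. For the second, condition on the coefficients of index at least $M$ and intersect over $M$. \qed

\subsubsection*{Proof of Corollary \ref{cor}}
Take the nonzero weights algebraically independent over $\Q$. We claim that $\Delta_*=\R^n$ whenever all nodes are reachable from driven nodes. A nonempty sum of weights is never zero, so reachability implies that no coordinate vanishes on $\Delta_*$. Hence $\Delta_*$ contains the all-ones vector $\mathbf 1$, and therefore also $W\mathbf 1+B\mathbf 1$. The entries of this vector are distinct, which proves the claim.

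In (i), condition (C1) is thus equivalent to the source and sink condition. When it holds, the self-loops make $W$ invertible, every node a head and every $c_j$ nonzero. So (C2) and (C3) hold.

In (ii), conditions (C1) and (C2) hold, there are no relays, and no $c_j$ is zero. The matrices $c_jr_j$ of different layers are supported in disjoint blocks. Those of layer $l$ are $d_l$ generic rank-one matrices of size $d_{l+1}\times d_{l-1}$. They are independent if and only if $d_l\le d_{l-1}d_{l+1}$. \qed

\subsubsection*{Proof of Lemma \ref{lem:sep}}
Call $\omega$ \emph{$X$-finite} if the $X^l\omega$, $l\geq0$, span a finite-dimensional space. We first show that an $X$-finite $\omega\in\Theta(z)$ is finite when $Xz\ne0$.

Write $\omega$ as a combination of finitely many $\theta(\varphi,z)$. Let $V_j$ be the span of the $\theta(\psi,z)$, where $\psi$ ranges over the $z$-derivatives of order at most $j$ of these $\varphi$. By \eqref{eq:Xtheta}, tangent vector fields preserve each $V_j$, and $X$ induces a $\K$-linear surjection $V_j/V_{j-1}\to V_{j+1}/V_j$. These spaces are finite-dimensional, so the surjections are bijective for all $j$ greater than some $j_0$. An element of $V_j\setminus V_{j-1}$ with $j>j_0$ is therefore not $X$-finite. Hence every $X^l\omega$ lies in $V_{j_0}$.

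It follows that $V_{j_0}$ contains the span of all $Y_1\cdots Y_pX^l\omega$ with $Y_1,\dots,Y_p$ tangent. Every vector field, and in particular $[X,Y_1]$, is a multiple of $X$ plus a tangent field. Induction on $p$, using $XY_1=Y_1X+[X,Y_1]$, shows that this span is stable under $X$. It is then stable under all vector fields, so $\omega$ is finite.

We now argue by induction on $k$, the case $k=1$ being trivial. By symmetry it suffices to treat $\omega_1$. Choose $X$ with $Xz_k=0$ and $Xz_1\ne0$. By \eqref{eq:Xtheta}, $\omega_k$ is $X$-finite, so it is killed by an operator $R=X^p+\sum_{l<p}\gamma_lX^l$ with $\gamma_l\in\K$. Then $\sum_{l<k}R\omega_l\equiv0$ and $R\omega_l\in\Theta(z_l)$, so $R\omega_1$ is finite by induction. The derivatives of $R\omega_1$, together with $\omega_1,\dots,X^{p-1}\omega_1$, span a finite-dimensional space that is stable under $X$ and contains $\omega_1$. So $\omega_1$ is $X$-finite, and hence finite. \qed

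\subsubsection*{Proof of Lemma \ref{lem:rel}}
Call a family $(e_j)$ as in the statement a \emph{relation}, and let $e_j'$ be the derivative of $e_j$ with respect to $z_j^t$. Let $J$ be the set of nodes $a$ that feed a relay $a+1$ with $e_{a+1}$ nonconstant. For $a=1,\dots,n+m$, put $E_a=\sum_jr_{ja}e_j'$. We claim that
\begin{equation}\label{eq:E}
E_a\in I(z_a^{t-1})=I(z_{a+1}^t)\ \text{ if }a\in J,\qquad E_a=0\ \text{ otherwise}.
\end{equation}
If $a$ is an input, differentiate the relation with respect to $u_a^{t-1}$. If $a$ is a node, apply $\delta$ to obtain $\sum_j\theta(e_j,z_j^t)+\sum_je_j'\,\delta z_j^t=0$. The component in the class of $z_a^{t-1}$ consists of $E_a\theta_a^{t-1}$, multiples of earlier $\theta_v$ and, only if $a\in J$, the term $\theta(e_{a+1},z_{a+1}^t)$. So \eqref{eq:E} follows from Lemma~\ref{lem:theta}(ii) and (iii).

\emph{Heads.} By \eqref{eq:E}, the family $(r_{ja}e_j')_j$ is a relation, after subtracting $E_a$ from its entry $a+1$ if $a\in J$. At most one of its relay entries is nonzero. Taking linear combinations, for each $\xi\in\R^{n+m}$ we obtain a relation whose head entries are $(r_j\xi)e_j'$.

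Fix a head $h$. By (C2), we can remove the other heads $j$ one at a time, choosing $\xi$ with $r_j\xi=0$ and $r_h\xi\ne0$. One more step, along a coordinate $a$ with $r_{ha}\ne0$, leaves a nonzero multiple of a derivative of $e_h$ and at most one relay entry. These two entries are attached to different classes, so both are constant. Hence $e_h$ is a polynomial in $z_h^t$.

\emph{Relays.} The sum of the head entries is now $Q(x^{t-1},u^{t-1})$ for a real polynomial $Q(\xi)$, and its arguments are algebraically independent. By \eqref{eq:E}, the derivative $\partial Q/\partial\xi_a$ vanishes for $a\notin J$, and its value lies in $I(z_a^{t-1})$ for $a\in J$. Apply $\delta$ to this value and read off the coefficient of $\theta_b^{t-1}$ for a node $b\ne a$. This gives $\partial^2Q/\partial\xi_a\partial\xi_b=0$. Hence $Q=\sum_{a\in J}Q_a(\xi_a)$ up to a constant.

The elements $\hat e_a=e_{a+1}+Q_a(x_a^{t-1})$, $a\in J$, therefore form a relation at time $t-1$. We use induction on the largest depth of a nonconstant entry. If $J$ is empty there is nothing left to prove. Otherwise this depth has decreased, so $\hat e_a$ is a sum of polynomials in the $z_{a-\ell}^{t-1-\ell}$. Since $x_a^{t-1}=z_{a+1}^t/w_{a+1,a}$, we conclude that $e_{a+1}\in\R+\mathcal P_{a+1}$. \qed

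\end{document}
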